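\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{A sharp threshold for exponentially long soliton mobility in
two-dimensional saturable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study broad moving solitons in the two-dimensional discrete nonlinear
Schr\"odinger equation with saturable nonlinearity. For every wave vector $k$
with $|k_1|,|k_2|<\pi/2$ we find a critical value $\gamma_c(k)$ of the
nonlinearity parameter, expressed through the Townes profile. Below it, we
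prove that solitons of small amplitude $\ep$ travel stably, keeping their
shape and velocity, for times of order $e^{c/\ep}$. Above it they are
unstable, with a growth rate of order $\ep^3$ whose coefficient we compute.
The direction of motion is arbitrary, and neither the velocity nor the
nonlinearity parameter has to be small. For $\gamma\le4$, every velocity of
modulus at most $3/4$ is stable.
\end{abstract}

\maketitle

\section{Introduction}

Steering a self-trapped beam across an array of waveguides requires solitons
that the lattice neither pins nor destroys \cite{Lederer}. In one dimension
(1D), saturation of the nonlinearity is known to help. It lowers the
Peierls-Nabarro (PN) barrier \cite{HMSK}, and numerical and asymptotic studies
find radiationless motion at special velocities \cite{Melvin,OB}.

In two dimensions (2D) there is a further obstacle. Broad solitons feel an
exponentially small PN barrier \cite{JW}, but their continuum limit is critical
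for collapse. In the cubic lattice they contract into pinned peaks
\cite{Christiansen} or slowly disperse \cite{Arevalo}. Vicencio and Johansson
\cite{VJ} discovered numerically that saturation restores mobility, provided
the nonlinearity parameter $\gamma$ is not too large. They observed motion over
a few sites along the axes and diagonals. Naether, Vicencio and Johansson
\cite{NVJ} then computed full PN surfaces, which they could in general not
complete for $\gamma\gtrsim6$. Motion in other directions has been simulated in
quadratic media \cite{Susanto}; see \cite{JJ} for a review. These studies leave
open how large $\gamma$ may be, which velocities are allowed, and how long the
motion lasts.

The closest rigorous result that we know is due to Bernier and Faou \cite{BF}.
For the 1D cubic lattice with mesh size $h$, they construct traveling profiles
with an exponentially small residual and prove stability for times of order
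$h^{-2}$, in the units of the continuum equation. They point out that
exponentially long times are expected. Their argument starts from a stable
continuum soliton, whereas the limiting soliton in 2D is unstable.

Here we answer the three questions for broad solitons of the 2D saturable
lattice. We obtain the exact critical value of $\gamma$ at each velocity, and
prove stable motion for exponentially long times below it. The idea that small
corrections decide the fate of a critical soliton is well established at the
formal level. It has been applied to saturation \cite{FP}, to discreteness
\cite{FI}, and to 2D Fermi-Pasta-Ulam breathers \cite{BW}. Growth rates cubic
in the amplitude were derived for standing gap solitons in \cite{Shi}. From
\cite{BF} we take the use of band-limited profiles. The main new step is a
bound on the linearized lattice flow that holds for exponentially long times.

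Section \ref{Model} introduces the model, states the result and constructs the
profiles. Section \ref{Stab} derives the threshold from the long-wave part of
the linearized problem. Section \ref{Mob} controls the remaining waves and
completes the proof. We conclude in Sec.~\ref{Concl}.

\section{Model}
\label{Model}

We consider the equation of Ref.~\cite{VJ} on the infinite lattice,
\begin{equation}
i\dot u_n+\sum_{|m-n|=1}u_m-\frac{\gamma u_n}{1+|u_n|^2}=0,
\qquad n\in\mathbb Z^2,\quad\gamma>0,
\label{dnls}
\end{equation}
and refer to the propagation distance $t$ as time. The flow is global in
$\ell^2$ and conserves the power $\|u\|^2=\sum|u_n|^2$. Unlabeled norms are
$\ell^2$, $L^2$ or operator norms, and $\ip fg=\mathrm{Re}\int f\bar g$.

The Townes profile $R$ is the positive radial decaying solution of
$\nabla^2R-R+R^3=0$ on $\mathbb R^2$. It is a Schwartz function with
$|\nabla R|/R$ bounded. Put
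\[
N=\int R^2,\qquad N_6=\int R^6,\qquad N_y=\int|y|^2R^2 ,
\]
and let $L_-=1-\nabla^2-R^2$, $L_+=1-\nabla^2-3R^2$. We use the following known
facts \cite{Weinstein,Kwong}. The Pohozaev identities give $\|\nabla R\|^2=N$
and $\int R^4=2N$. The operator $L_-$ is nonnegative, with kernel spanned by
$R$. The operator $L_+$ is nonnegative on $R^\perp$, with kernel spanned by
$\partial_1R,\partial_2R$. With $\tilde R=R+y\cdot\nabla R$, direct calculation
gives
\begin{gather}
L_+\tilde R=-2R,\qquad L_-(|y|^2R)=-4\tilde R,\qquad L_-(y_jR)=-2\partial_jR,
\label{chain}\\
\ip{\tilde R}{|y|^2R}=-N_y,\qquad
\|\partial_j^2R\|^2=\tfrac38\|\nabla^2R\|^2=\tfrac38(N_6-3N).
\label{moments}
\end{gather}
We need one more positive constant,
\begin{equation}
K=\ip{Y}{L_-^{-1}Y}
=\ip{\partial_1^3R}{L_-^{-1}\partial_1^3R}-\tfrac9{16}N,
\qquad Y=\partial_1^3R+\tfrac32\partial_1R .
\label{K}
\end{equation}
The second form follows from (\ref{chain}), $\ip{\partial_1R}{y_1R}=-N/2$ and
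$\ip{\partial_1^3R}{y_1R}=3N/4$.

For a wave vector with $|k_j|<\pi/2$, write $c_j=\cos k_j$ and $s_j=\sin k_j$.
The critical nonlinearity is defined by
\begin{equation}
\frac1{\gamma_c(k)}=\frac3{N_6}\sum_{j=1}^2
\left[\frac{N_6-3N}{32\,c_j}+\frac{K s_j^2}{9\,c_j^3}\right],
\qquad
\beta=\frac{N_6}3\left(\frac1\gamma-\frac1{\gamma_c(k)}\right).
\label{gc}
\end{equation}
Given an amplitude $\ep$, set $h=\mathrm{diag}(h_1,h_2)$ with
$h_j=\ep/\sqrt{c_j}$. An envelope $g$ is placed on the lattice, with center
$x\in\mathbb R^2$, by
\[
(\cI_xg)_n=\ep\gamma^{-1/2}e^{ik\cdot n}g\bigl(h(n-x)\bigr).
\]
The moving solitons have the form
\begin{equation}
U(t)=e^{i\lambda t}\,\cI_{x+vt}Q,\qquad v=(2s_1,2s_2),\qquad
\lambda=2c_1+2c_2-\gamma+\ep^2 .
\label{U}
\end{equation}

\begin{theorem}
Let $(\gamma,k)$ range over a compact set on which $\gamma>0$, $|k_j|<\pi/2$
and $\gamma\ne\gamma_c(k)$. There are $\ep_0,c,C>0$ and, for $0<\ep<\ep_0$,
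profiles $Q$ with $\|Q-R\|_{H^2}\le C\ep$, such that the following holds for
every $x$.

(a) Let $\gamma<\gamma_c(k)$ and $\ep^{-2}\le T\le e^{c/\ep}$. Every solution
of (\ref{dnls}) with $\delta=\|u(0)-U(0)\|\le cT^{-3}$ satisfies
\[
\|u(t)-U(t)\|\le CT\delta+e^{-c/\ep}\qquad\text{for }|t|\le T .
\]

(b) Let $\gamma>\gamma_c(k)$. There are a solution with
$\|u(0)-U(0)\|\le e^{-c/\ep}$ and a time $0<t_*\le C\ep^{-4}$ such that
\[
\inf_{\theta,x'}\|u(t_*)-e^{i\theta}\cI_{x'}Q\|\ge c\ep^9 .
\]
On $[0,t_*]$ the deviation $\|u(t)-U(t)\|$ is comparable to
$e^{\mu t}\|u(0)-U(0)\|$, where $\mu=4\ep^3\sqrt{|\beta|/N_y}\,(1+o(1))$.
\end{theorem}

The power of $U$ tends to $N\sqrt{c_1c_2}/\gamma$ as $\ep\to0$, so these
errors are also relative errors.

Throughout the proof $\ep$ is small and all estimates are uniform on the
compact set. The constants $c,C$ may change from line to line, and $\varrho$
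denotes any bound of the form $Ce^{-c/\ep}$.

We first pass to the moving frame. Let $\tau=\ep^2t$ and $D=-i\nabla$. The
sequence $e^{i\lambda t}\cI_{x+vt}w(\cdot,\tau)$ solves (\ref{dnls}) whenever
\begin{equation}
i\partial_\tau w=(a(D)+1)w-f(w),\qquad f(w)=\frac{|w|^2w}{1+\ep^2|w|^2/\gamma},
\label{env}
\end{equation}
where
\[
a(\xi)=\frac2{\ep^2}\sum_j
\bigl[c_j(1-\cos h_j\xi_j)+s_j(\sin h_j\xi_j-h_j\xi_j)\bigr].
\]
This involves no approximation. For all $\xi$ we have $|\nabla a|\le C/\ep$,
$|a-|\xi|^2|\le C\ep|\xi|^3$, and
\begin{equation}
a=|\xi|^2+\ep a_1+\ep^2a_2+O(\ep^3|\xi|^5),\qquad
a_1=-\sum_j\alpha_j\xi_j^3,\qquad a_2=-\sum_j\frac{\xi_j^4}{12c_j},
\label{symbol}
\end{equation}
with $\alpha_j=s_j/(3c_j^{3/2})$.

Let $B=\{|\xi|\le\Lambda\}$ with $\Lambda=\kappa/\ep$. We fix
$0<\kappa<\pi\min\sqrt{c_j}$ so small that $|\xi|^2/2\le a\le2|\xi|^2$ on $B$.
Let $\Pi$ be the Fourier projection onto $B$. The Sobolev inequality on each
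lattice cell and the sampling theorem give
\begin{equation}
\|\cI_xg\|\le C\|g\|_{H^2},\qquad
\|\cI_x\Pi g\|^2=\gamma^{-1}\sqrt{c_1c_2}\,\|\Pi g\|^2 .
\label{sample}
\end{equation}
We also write $|g|_{\sigma,r}=\|e^{\sigma|\xi|}\hat g\|_{L^r}$, with the Fourier
transform normalized so that products become convolutions. Then
$|g_1g_2|_{\sigma,r}\le|g_1|_{\sigma,1}|g_2|_{\sigma,r}$.

\begin{lemma}\label{profile}
For $(\omega,q)$ in a fixed neighborhood of
$(1,0)\in\mathbb R\times\mathbb R^2$, the equation
\begin{equation}
(a(D)+\omega+q\cdot D)Q=\Pi f(Q),\qquad Q=\Pi Q,
\label{Qeq}
\end{equation}
has a solution $Q_{\omega,q}=R_{\omega,q}+O(\ep)$ in $H^2$, where
\[
R_{\omega,q}=e^{-iq\cdot y/2}\sqrt{\omega'}\,R(\sqrt{\omega'}\,y),\qquad
\omega'=\omega-|q|^2/4 .
\]
Each of its derivatives in $(\omega,q)$ is bounded in $H^2$ uniformly in $\ep$.
For some fixed $\sigma>0$ we have $|Q_{\omega,q}|_{\sigma,r}\le C$, $r=1,2$.
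\end{lemma}

\pf Write (\ref{Qeq}) as $Q=\Pi(a(D)+\omega+q\cdot D)^{-1}f(Q)$, in the real
algebra of $H^2$ functions with $w(-y)=\overline{w(y)}$. The multiplier differs
from $(|\xi|^2+\omega+q\cdot\xi)^{-1}$ by $O(\ep)$ uniformly in $\xi$, and its
parameter derivatives are bounded. On bounded sets, $f(w)-|w|^2w$ and its
derivatives are $O(\ep^2)$.

At $\ep=0$ the linearization about $R$ is the identity minus a compact
operator. It is injective, because the symmetry excludes the span of $iR$,
$\partial_1R$, $\partial_2R$. The implicit function theorem gives the solution
and the bounds on its derivatives.

Choose $A$ independent of $\ep$ with $|Q|_{0,1}\le A$. As long as
$|Q|_{\sigma,1}\le4A$, the power series of $f$ gives
$|f(Q)|_{\sigma,r}\le CA^2|Q|_{\sigma,r}$. Using the equation for $|\xi|>\rho$,
we find
\[
|Q|_{\sigma,r}\le e^{\sigma\rho}|Q|_{0,r}+CA^2\rho^{-2}|Q|_{\sigma,r}.
\]
Fix $\rho$ with $CA^2\rho^{-2}\le1/4$. For $\sigma\le1/\rho$ this yields
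$|Q|_{\sigma,r}\le(4e/3)|Q|_{0,r}$, and $4e/3<4$. Since $Q$ is band limited,
its norms are continuous in $\sigma$. The bound therefore continues from
$\sigma=0$ to $\sigma=1/\rho$. \epf

The profile in the theorem is $Q=Q_{1,0}$. Lemma \ref{profile} shows that the
profiles are bounded in every $H^s$ and that
\begin{equation}
\|(1-\Pi)f(Q_{\omega,q})\|_{H^2}\le\varrho .
\label{resid}
\end{equation}
By (\ref{sample}), $U$ solves (\ref{dnls}) up to a residual of norm at most
$\varrho$.

\section{Stability analysis of the moving profiles}
\label{Stab}

In this section we consider only perturbations with spectrum in $B$. Let $J$
denote multiplication by $i$ on the real Hilbert space $\Pi L^2$. The truncated
linearized equation is
\[
\partial_\tau\eta=-J\cH\eta,\qquad \cH=\Pi\bigl(a(D)+1-f'(Q)\bigr)\Pi .
\]
The operator $\cH$ is self-adjoint. Put $e_0=Q$, $e_j=D_jQ$ and $z_l=Je_l$ for
$l=0,1,2$. Phase and translation invariance of (\ref{Qeq}) give $\cH z_l=0$.
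Differentiating (\ref{Qeq}) gives
\begin{equation}
\cH\,\partial_\omega Q=-e_0,\qquad\cH\,\partial_{q_j}Q=-e_j ,
\label{dQ}
\end{equation}
so each $e_l$ is orthogonal to $\ker\cH$.

For a large constant $C_0$, both $\Pi(a(D)+1+C_0)^{-1}$ and $f'(Q)$ converge in
operator norm as $\ep\to0$. By the Neumann series, $(\cH+C_0)^{-1}\Pi$ converges
in norm to $(\cH_0+C_0)^{-1}$, where $\cH_0$ acts as $L_+$ on real parts and
$L_-$ on imaginary parts. Zero is an isolated eigenvalue of $\cH_0$ of
multiplicity three. Hence the $z_l$ span $\ker\cH$. Moreover the inverse $G$ of
$\cH$ on $(\ker\cH)^\perp$, extended by zero, converges in norm to the
corresponding operator $G_0$.

As in the theory of Grillakis, Shatah and Strauss \cite{GSS}, stability depends
on the matrix $M_{ll'}=\ip{Ge_{l'}}{e_l}$. It is singular at $\ep=0$, so we
need its expansion.

\begin{lemma}\label{matrix}
With $\beta_0=\beta-\frac9{16}N|\alpha|^2$ and $j,j'\in\{1,2\}$,
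\[
M_{00}=-\beta_0\ep^2+o(\ep^2),\qquad
M_{0j}=-\tfrac38N\alpha_j\ep+o(\ep),\qquad
M_{jj'}=\tfrac14N\delta_{jj'}+o(1).
\]
\end{lemma}

\pf Let $d(\omega,q)$ be the value at $Q_{\omega,q}$ of the action
\[
\ip{(a(D)+\omega+q\cdot D)w}{w}-\int F(|w|^2),\qquad
F(s)=\int_0^s\frac{r\,dr}{1+\ep^2r/\gamma}
=\frac{s^2}2-\frac{\ep^2s^3}{3\gamma}+\dots
\]
Its first derivatives are $\|Q_{\omega,q}\|^2$ and
$\ip{D_jQ_{\omega,q}}{Q_{\omega,q}}$. By (\ref{dQ}), its Hessian at $(1,0)$ is
$-2M$.

Write $R_*=R_{\omega,q}$ and $\phi=Q_{\omega,q}-R_*$, so that $\phi=O(\ep)$ in
$H^2$. Let $\cH_*$ be the linearization of the limiting profile equation at
$R_*$. It is invertible from $H^1$ to $H^{-1}$ in our symmetry class. By
(\ref{symbol}), (\ref{resid}) and the uniform $H^s$ bounds,
\[
\cH_*\phi=-\ep a_1(D)R_*+O(\ep^2)\quad\text{in }H^{-1}.
\]
Expanding the action about $R_*$ now gives $d=d_0+\ep d_1+\ep^2d_2+O(\ep^3)$,
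where
\begin{align*}
d_0&=N\omega',\\
d_1&=\ip{a_1(D)R_*}{R_*}
=N\sum_j\alpha_j\bigl(\tfrac34\omega'q_j+\tfrac18q_j^3\bigr),\\
d_2&=\frac1{3\gamma}\int|R_*|^6+\ip{a_2(D)R_*}{R_*}
-\ip{\cH_*^{-1}a_1(D)R_*}{a_1(D)R_*}.
\end{align*}
The remainder is uniformly bounded in $C^{12}$ by Lemma \ref{profile}. By
interpolation it is $O(\ep^{5/2})$ in $C^2$, so the expansion may be
differentiated twice.

Scaling gives $d_2(\omega,0)=\omega^2d_2(1,0)$. The function
$a_1(D)R=-i\sum\alpha_j\partial_j^3R$ is imaginary, and its two terms have
different parities in $y_1$. Thus (\ref{moments}) and (\ref{K}) give
\[
d_2(1,0)=\frac{N_6}{3\gamma}-\sum_j\frac{N_6-3N}{32c_j}
-\bigl(K+\tfrac9{16}N\bigr)|\alpha|^2=\beta_0 .
\]
Taking second derivatives of $d$ at $(1,0)$ proves the lemma. \epf

We can now find the eigenvalue that governs the width of the soliton. Expansions
of this kind near a stability threshold appear in \cite{PAK}.

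\begin{lemma}\label{low}
The operator $-J\cH$ has a pair of eigenvalues $\pm\nu$, with
$\mathrm{Re}\,\nu\ge0$ and $\nu^2$ real, such that
\begin{equation}
\nu^2=-\frac{16\beta}{N_y}\,\ep^2\,(1+o(1)).
\label{nu}
\end{equation}
For all $\tau$,
\begin{equation}
\|e^{-\tau J\cH}\|\le Cb(\tau),\qquad
b(\tau)=\ep^{-2}(1+|\tau|)\,e^{|\tau|\mathrm{Re}\,\nu}.
\label{b}
\end{equation}
\end{lemma}

\pf We complexify $\Pi L^2$ and extend $\ip\cdot\cdot$ bilinearly. For
$z=\sum\theta_lz_l$ and small $\nu\ne0$, put $\eta=(1-\nu GJ)^{-1}z$. Then
$\cH\eta=\nu J\eta$ precisely when $J\eta\perp\ker\cH$. This condition reads
\[
M(\nu)\theta=0,\qquad M(\nu)_{ll'}=\ip{(1-\nu GJ)^{-1}Ge_{l'}}{e_l}.
\]
The power series of $M(\nu)$ has real coefficients, and
$M(\nu)^{\mathsf T}=M(-\nu)$.

The term linear in $\nu$ vanishes in $M(\nu)_{00}$. In $M(\nu)_{0j}$ its
coefficient tends to zero with $\ep$, by parity of the limiting problem. Since
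$G_0R=-\tilde R/2$, the coefficient of $\nu^2$ in $M(\nu)_{00}$ tends to
\[
-\tfrac14\ip{L_-^{-1}\tilde R}{\tilde R}=-N_y/16 .
\]
Let $m(\nu)$ be the Schur complement of the block $j,j'\in\{1,2\}$. Lemma
\ref{matrix} gives, uniformly for $|\nu|\le C\ep$,
\[
m(\nu)=-\beta\ep^2-\frac{N_y}{16}\nu^2+o(\ep^2).
\]
The function $m$ is even, hence real on both the real and imaginary axes. The
intermediate value theorem gives zeros $\pm\nu$ satisfying (\ref{nu}).

Normalize the null vectors by $\theta_0=1$, and call the resulting vectors
$z_\pm$ and $\eta_\pm$. The expansion of $M(\nu)$ gives $z_\pm=z_0+O(\ep)$ and
$z_+-z_-=o(\ep)$. Also
\begin{equation}
\eta_\pm=z_\pm\pm\nu GJz_\pm+\nu^2(GJ)^2z_\pm+O(\ep^3).
\label{eta}
\end{equation}
Consider
\[
e_*=\frac1{2\nu^2}\,J(\eta_++\eta_--z_+-z_-).
\]
This vector lies in the original real space and is orthogonal to $\ker\cH$. By
(\ref{eta}) and (\ref{chain}) it converges to
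$J(G_0J)^2(iR)=\frac18(|y|^2-N_y/N)R$.

We claim that, for $\eta\perp\ker\cH$,
\begin{equation}
\|\eta\|^2\le C\bigl(|\ip{\cH\eta}\eta|+\ip\eta Q^2+\ip\eta{e_*}^2\bigr).
\label{coer}
\end{equation}
Suppose that a real function $g\perp R$ satisfies $\ip{L_+g}g=0$. It minimizes
this form on $R^\perp$, so $L_+g$ is a multiple of $R$. Hence $g$ lies in the
span of $\tilde R,\partial_1R,\partial_2R$. Since $\ip{\tilde R}{|y|^2R}\ne0$,
the operator $\cH_0$ is strictly positive on the orthogonal complement of
$iR,\partial_1R,\partial_2R,R,|y|^2R$. Its essential spectrum is $[1,\infty)$,
so adding a large multiple of the projection onto these five vectors makes it
positive definite. This property survives norm resolvent convergence, which
proves (\ref{coer}).

Along the linear flow, $\ip{\cH\eta}\eta$ and the $\ip\eta{e_l}$ are conserved,
while $\ip\eta{J\eta_\pm}$ is multiplied by $e^{\mp\nu\tau}$. Moreover
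$\|\cH\|\le C\ep^{-2}$. Applying (\ref{coer}) to the component $\eta_\perp$
orthogonal to the kernel, we get
\[
\|\eta_\perp(\tau)\|\le C\ep^{-2}e^{|\tau|\mathrm{Re}\,\nu}\|\eta(0)\| .
\]
Finally, $\partial_\tau\ip\eta{z_l}=-\ip{\eta_\perp}{\cH e_l}$ and
$\|\cH e_l\|\le C$. Integration gives (\ref{b}). \epf

\section{Mobility on the full lattice}
\label{Mob}

Outside $B$ the symbol $a+1$ changes sign when $v\ne0$, and the energy in the
moving frame no longer controls perturbations. We therefore separate a
perturbation into two parts which interact exponentially weakly. Lemma
\ref{low} controls one part, and a corrected power controls the other.

Write $f'(Q)\eta=V\eta+W\bar\eta$, with $V$ real. Lemma \ref{profile} gives
$|V|_{\sigma,1}+|W|_{\sigma,1}\le C$. For $\psi=(\eta,\bar\eta)$, the
linearization of (\ref{env}) is $i\partial_\tau\psi=\cM\psi$, where
\[
\cM=\begin{pmatrix}A_+&-W\\ W^*&-A_-\end{pmatrix},\qquad A_\pm=a(\pm D)+1-V .
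\]
We work in Fourier space on $L^2(\mathbb R^2;\mathbb C^2)$. Write
$\cM=\cD+\cV$ with $\cD=\mathrm{diag}(a(\xi)+1,-a(-\xi)-1)$. With
$\sigma_3=\mathrm{diag}(1,-1)$ we have $\cM^*\sigma_3=\sigma_3\cM$.

For an operator with kernel $S(\xi,\xi')$, let $\|S\|_\sigma$ be the supremum of
the row and column integrals of $e^{\sigma|\xi-\xi'|}|S(\xi,\xi')|$. This is a
Banach algebra norm, and $\|\cV\|_\sigma\le C$. The Schur test has two
consequences.
\begin{itemize}
\item[(i)] If $\ln w(\xi)$ is $\sigma$-Lipschitz, then
$\|wSw^{-1}\|\le\|S\|_\sigma$.
\item[(ii)] The part of the kernel with $|\xi-\xi'|\ge c/\ep$ has operator norm
at most $\varrho\|S\|_\sigma$.
\end{itemize}

Let $\Gamma=2\pi h^{-1}\mathbb Z^2$ be the reciprocal lattice, and let $\chi_r$
be the indicator of $\{\mathrm{dist}(\xi,\Gamma)\le r\}$. The balls $B+g$,
$g\in\Gamma$, are disjoint, and
\begin{equation}
\cD(\xi+g)=\cD(\xi)+a(g)I .
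\label{period}
\end{equation}
Let $\cM'$ be obtained from $\cM$ by keeping the kernel of $\cV$ only when
$\xi$ and $\xi'$ lie in the same ball. By (\ref{period}), its block on each ball
is a copy of $\cM_B=\Pi\cM\Pi$ plus a real constant. Outside the balls it equals
$\cD$. Lemma \ref{low} therefore gives
\begin{equation}
\|e^{-i\tau\cM'}\|\le Cb(\tau).
\label{Mprime}
\end{equation}

A Fourier cutoff would not commute with $\cM$ accurately enough. We use instead
a Butterworth filter of high degree in the operator $\cM_B$, and estimate it
with exponential weights in the spirit of Combes and Thomas \cite{CT}. Put
$\Lambda_0=\Lambda/64$.

\begin{lemma}\label{filter}
There is an operator $\Phi$ commuting with $\cM'$, with $\|\Phi\|\le C$, such
that
\begin{gather}
\|(1-\chi_{\Lambda/2})\Phi\|+\|\Phi(1-\chi_{\Lambda/2})\|
+\|\chi_{\Lambda_0}(1-\Phi)\|\le\varrho,\label{loc}\\
\|\Phi(\cM-\cM')\|+\|(\cM-\cM')\Phi\|\le\varrho .\label{comm}
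\end{gather}
\end{lemma}

\pf Let $p=\lfloor\Lambda\rfloor$, $E=\Lambda^2/128$, and
\[
\varphi_j(s)=\frac{(s/E)^j}{1+(s/E)^{2p}},\qquad 0\le j\le2p .
\]
These functions are bounded by one on the real line. Each has $2p$ simple
poles, at distance at least $E/p$ from that line, with residues of modulus
$E/(2p)$. Since $E/p\to\infty$, partial fractions and the resolvent identity,
comparing $\cM_B$ with the self-adjoint operator $\Pi\cD$, give
\[
\|\varphi_j(\cM_B)\|\le1+2\|\cV\|p^2/E\le C .
\]

Take $\psi$ supported in $B$ with $\|\psi\|=1$, and put
$\psi_j=\varphi_j(\cM_B)\psi$. Then
\begin{equation}
\|\psi_j\|\le C,\qquad\cM_B\psi_j=E\psi_{j+1},\qquad\psi_{2p}=\psi-\psi_0 .
\label{rec}
\end{equation}
First use the weight $w=\exp(\sigma\min\{(|\xi|-\Lambda/4)_+,\Lambda/4\})$.
Where $w\ne1$, the entries of $\cD$ have modulus at least $4E$. By (\ref{rec})
and (i),
\[
\|w\psi_j\|\le C+\frac1{4E}\bigl(E\|w\psi_{j+1}\|+C\|w\psi_j\|\bigr),
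\]
so $\|w\psi_j\|\le C+\frac12\|w\psi_{j+1}\|$. Iteration gives
$\|w\psi_0\|\le C(1+4^{-p}e^{\sigma\Lambda/4})$. The part of $\psi_0$ in
$|\xi|\ge\Lambda/2$ thus has norm at most $C(e^{-\sigma\Lambda/4}+4^{-p})$. The
same argument applies to $\cM_B^*$.

Next use $w=\exp(\sigma\min\{(2\Lambda_0-|\xi|)_+,\Lambda_0\})$. Where
$w\ne1$, the entries of $\cD$ have modulus at most $E/4+1$. Reading (\ref{rec})
in the other direction gives $\|w\psi_{j+1}\|\le C+\frac12\|w\psi_j\|$. The
part of $\psi_{2p}$ in $|\xi|\le\Lambda_0$ thus has norm at most
$C(e^{-\sigma\Lambda_0}+4^{-p})$.

Define $\Phi$ as a copy of $\varphi_0(\cM_B)$ on each ball, and zero elsewhere.
It commutes with $\cM'$, and we have proved (\ref{loc}). If one argument of the
kernel of $\cM-\cM'$ is within $\Lambda/2$ of $\Gamma$, that kernel vanishes
unless $|\xi-\xi'|\ge\Lambda/2$. So (\ref{comm}) follows from (\ref{loc}) and
(ii). \epf

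Away from $\Gamma$, the power of a perturbation changes only through the
coupling $W$. We remove this coupling by the standard Riccati method of block
diagonalization (see, e.g., \cite{KMM}), applied only to nonresonant pairs of
wave vectors.

\begin{lemma}\label{high}
There is an operator $\Sigma$ with $\|\Sigma-\sigma_3\|_\sigma\le C\ep^2$ such
that
\[
\|[\cM,\Sigma]\|\le C,\qquad\|[\cM,\Sigma](1-\chi_{\Lambda_0})\|\le\varrho .
\]
\end{lemma}

\pf The odd part of $a$ cancels in
\[
a(\xi)+a(-\xi)=\frac4{\ep^2}\sum_jc_j(1-\cos h_j\xi_j)
\ge\frac8{\pi^2}\,\mathrm{dist}(\xi,\Gamma)^2 .
\]
Since $|\nabla a|\le C/\ep$, we can fix $r>0$ with $r/\ep\le\Lambda_0/4$ such
that $\Omega(\xi,\xi')=a(-\xi)+a(\xi')+2$ is at least $c\ep^{-2}$ on the set
\[
\mathcal N=\{\mathrm{dist}(\xi,\Gamma)\ge\Lambda_0/4,\ |\xi-\xi'|\le r/\ep\}.
\]
Consider the equation
\[
S=\mathbf 1_{\mathcal N}\,\Omega^{-1}\cdot(W^*+VS+SV+SWS),
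\]
where the dot denotes pointwise multiplication of the kernel. The right side is
a contraction on $\|S\|_\sigma\le1$, and its fixed point satisfies
$\|S\|_\sigma\le C\ep^2$. The remainder
\[
X=W^*-A_-S-SA_++SWS
\]
has $\|X\|_\sigma\le C$, and its kernel vanishes on $\mathcal N$. Put
\[
\Theta=\begin{pmatrix}1&S^*\\S&1\end{pmatrix},\qquad
\mathcal X=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix},\qquad
\Sigma=\Theta\sigma_3\Theta^{-1}.
\]
Multiplying out gives
$\cM\Theta=\Theta\,\mathrm{diag}(A_+-WS,\,W^*S^*-A_-)+\mathcal X$. Hence
\[
[\cM,\Sigma]=-(\sigma_3+\Sigma)\mathcal X\Theta^{-1},
\]
which is bounded. On the support of the kernel of $\mathcal X$, either
$|\xi-\xi'|\ge r/\ep$ or both arguments are within $\Lambda_0/2$ of $\Gamma$.
By (ii), $\|\mathcal X(1-\chi_{\Lambda_0/2})\|\le\varrho$. Applying (ii) to
$\Theta^{-1}-I$ gives
$\|\chi_{\Lambda_0/2}\Theta^{-1}(1-\chi_{\Lambda_0})\|\le\varrho$. These two
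bounds prove the last assertion. \epf

We now combine the two parts. Let $\mathcal U_x(t,s)$ be the propagator of
(\ref{dnls}) linearized about (\ref{U}), and put $\mu=\ep^2\mathrm{Re}\,\nu$.

\begin{lemma}\label{lin}
For every $x$ and for $|t-s|\le e^{c/\ep}$,
\[
\|\mathcal U_x(t,s)\|\le C\bigl(\ep^{-2}+|t-s|\bigr)e^{\mu|t-s|}.
\]
\end{lemma}

\pf Let $i\partial_\tau\psi=\cM\psi$ with $\|\psi(0)\|=1$. By density we may
take $\psi(0)\in H^1$. This space is preserved by the flow, by $\Phi$ and by
$\Sigma$, which justifies the differentiations below. We treat $\tau\ge0$;
negative times are identical.

Duhamel's formula, (\ref{Mprime}) and (\ref{comm}) give
\begin{equation}
\|\Phi\psi(\tau)\|\le Cb(\tau)+\varrho\int_0^\tau b(\tau-s)\|\psi(s)\|\,ds .
\label{l}
\end{equation}
By Lemma \ref{filter}, the other part $\phi=(1-\Phi)\psi$ satisfies
\[
\|i\partial_\tau\phi-\cM\phi\|+\|\chi_{\Lambda_0}\phi\|\le\varrho\|\psi\| .
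\]
Its corrected power $\ip{\sigma_3\Sigma\phi}\phi$ equals
$(1+O(\ep^2))\|\phi\|^2$. Using $\cM^*\sigma_3=\sigma_3\cM$ and Lemma
\ref{high}, we obtain
\[
\bigl|\partial_\tau\ip{\sigma_3\Sigma\phi}\phi\bigr|
\le\|[\cM,\Sigma]\phi\|\,\|\phi\|+\varrho\|\psi\|^2\le\varrho\|\psi\|^2 .
\]
Therefore
\begin{equation}
\|\phi(\tau)\|^2\le C+\varrho\int_0^\tau\|\psi(s)\|^2\,ds .
\label{h}
\end{equation}
Let $Z$ be the supremum of $\|\psi\|/b$ on $[0,\tau_0]$. Since
$b(\tau-s)b(s)\le\ep^{-2}(1+\tau_0)b(\tau)$, the estimates (\ref{l}) and
(\ref{h}) imply
\[
Z\le C+\bigl[\varrho\,\ep^{-2}(1+\tau_0)^2+(\varrho\tau_0)^{1/2}\bigr]Z .
\]
For $\tau_0=e^{c/\ep}$ with $c$ small, the bracket is below $1/2$. Thus
$\|e^{-i\tau\cM}\|\le Cb(\tau)$ up to that time.

To return to the lattice, note that $\eta\mapsto(\cI_x\eta)_{x\in[0,1)^2}$ is a
constant multiple of an isometry from $L^2(\mathbb R^2)$ onto
$L^2([0,1)^2;\ell^2)$. The same holds with $x+vt$ in place of $x$. Solutions of
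the linearization of (\ref{env}) obey, for almost every $x$,
\[
e^{i\lambda t}\cI_{x+vt}\eta(\ep^2t)=\mathcal U_x(t,0)\,\cI_x\eta(0).
\]
Hence the essential supremum over $x$ of $\|\mathcal U_x(t,0)\|$ is at most
$Cb(\ep^2t)$. This norm is continuous and periodic in $x$, so the bound holds
for every $x$. Starting at time $s$ only changes the center and the phase. \epf

\noindent\emph{Proof of Theorem 1.} The nonlinearity in (\ref{dnls}) has
bounded second derivatives, and the residual of $U$ is at most $\varrho$. So
$\zeta=u-U$ solves the linearized lattice equation with a source of norm at
most $C\|\zeta\|^2+\varrho$.

(a) Here $\beta>0$, so $\mu=0$. Let $Z(t)$ be the supremum of $\|\zeta\|$ on
$[-t,t]$. For $t\le T$, Lemma \ref{lin} gives
\[
Z\le C_1T\delta+C_1T^2(Z^2+\varrho).
\]
If the constant $c$ in the theorem is small enough, then
$4C_1^2(T^3\delta+T^4\varrho)<1$ and $2C_1T^2\varrho\le e^{-c/\ep}$. By
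continuity, $Z(T)\le2C_1(T\delta+T^2\varrho)$, as claimed.

(b) Here $\nu$ is positive and comparable to $\ep$, and (\ref{nu}) gives the
stated value of $\mu$. The eigenvector $\eta_+$ lies in the real space
$\Pi L^2$. By (\ref{eta}) its norm is comparable to one, and its distance from
$\ker\cH$ is comparable to $\ep$.

The pair $(\eta_+,\bar\eta_+)$ is an eigenvector of $\Phi$ with eigenvalue
$\varphi_0(i\nu)=1+o(1)$. By (\ref{loc}), its part in $|\xi|\ge\Lambda/2$ is
exponentially small. The exponential decay of $\hat V$ and $\hat W$ then gives
$\|(1-\Pi)f'(Q)\eta_+\|_{H^2}\le\varrho$. By (\ref{sample}),
\[
\zeta_0(t)=\delta e^{\mu t}e^{i\lambda t}\cI_{x+vt}\eta_+
\]
solves the linearized lattice equation up to an error $\varrho$, as long as
$\delta e^{\mu t}\le1$.

Take $\delta=e^{-c_*/\ep}$, with $c_*>0$ so small that $\delta^2$ exceeds both
residuals. Define $t_*$ by $\delta e^{\mu t_*}=\ep^8$, so that
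$t_*\le C\ep^{-4}$. Let $u(0)=U(0)+\zeta_0(0)$. While $t\le t_*$ and
$\|\zeta\|\le2\|\zeta_0\|$, Lemma \ref{lin} gives
\[
\|\zeta(t)-\zeta_0(t)\|
\le C\int_0^t(\ep^{-2}+t-s)\,e^{\mu(t-s)}\delta^2e^{2\mu s}\,ds
\le C\ep^{-6}\delta^2e^{2\mu t}.
\]
This is at most $C\ep^2\|\zeta_0(t)\|$, so by continuity it holds on
$[0,t_*]$. It proves the growth statement, and shows that $u(t_*)$ is within
$C\ep^{10}$ of $e^{i\lambda t_*}\cI_{x+vt_*}(Q+\ep^8\eta_+)$.

By (\ref{sample}), it remains to bound from below the $L^2$ distance from
$Q+\ep^8\eta_+$ to the functions $e^{i\theta}Q(\cdot-y_0)$. Only those within
$C\ep^8$ of $Q$ matter. Since $Q\to R$ in $H^2$ and the $z_l$ are uniformly
independent, these have $|\theta|+|y_0|\le C\ep^8$, with $\theta$ taken modulo
$2\pi$. They thus lie within $C\ep^{16}$ of $Q+\ker\cH$. The distance is
therefore at least $c\ep^9$. \epf

Finally, we bound the threshold without numerical input. Formula (\ref{gc})
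shows that $\gamma_c$ decreases in each $|k_j|$ and tends to zero as
$|k_j|\to\pi/2$. The Cauchy-Schwarz inequality gives $N_6>4N$, so its largest
value satisfies
\begin{equation}
\frac{16}3<\gamma_c(0)=\frac{16N_6}{3(N_6-3N)}<\frac{64}3 .
\label{g0}
\end{equation}
To bound $K$, note that $RY=\partial_1(Rg)$ with
$g=\partial_1^2R-(\partial_1R)^2/(2R)+3R/4$. Also
$\ip{L_-\phi}\phi=\int R^2|\nabla(\phi/R)|^2$ for real $\phi$. It follows that
$\ip Y\phi^2\le\|g\|^2\ip{L_-\phi}\phi$. Integration by parts then gives
\[
K\le\|g\|^2=\tfrac38(N_6-3N)-\tfrac9{16}N
-\tfrac1{12}\int\frac{(\partial_1R)^4}{R^2}<\tfrac38N_6 .
\]
Consequently
\[
\frac1{\gamma_c(k)}<\sum_j\left[\frac3{32c_j}+\frac{s_j^2}{8c_j^3}\right].
\]
For $|k_j|\le\pi/8$ each bracket is below $0.1015+0.0233<1/8$, so
$\gamma_c(k)>4$. Since $2\sin(\pi/8)>3/4$, part (a) of the theorem applies to
every $\gamma\le4$ and every velocity with $|v|\le3/4$.

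\section{Conclusions}
\label{Concl}

For broad solitons, the observation of Ref.~\cite{VJ} that mobility requires a
moderate nonlinearity takes the exact form $\gamma<\gamma_c(k)$. Saturation
stabilizes the width, while the third- and fourth-order lattice dispersion
destabilize it, and (\ref{gc}) is the balance between them. Below the threshold
a soliton of width $1/\ep$ travels a distance $|v|e^{c/\ep}$ in a straight line
with an exponentially small change of shape. The estimates are uniform down to
$v=0$, so even speeds of order $e^{-c/(2\ep)}$ carry it over exponentially many
sites.

By (\ref{g0}), stable motion in every direction exists for all $\gamma\le16/3$.
This includes the value $\gamma=4$ of Ref.~\cite{VJ} and the range
$3\lesssim\gamma\lesssim5$ of Ref.~\cite{NVJ}. The numerical ratio
$N_6/N\approx6.07$, which we recall from the self-focusing literature and have
not recomputed, would give $\gamma_c(0)\approx10.5$. No proof above uses it.
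Setting $1/\gamma=0$ in (\ref{env}) and omitting the factor $\gamma^{-1/2}$ from
$\cI_x$, the same proof shows that the broad solitons of the cubic lattice are
unstable for all $|k_j|<\pi/2$, in agreement with \cite{Christiansen,Arevalo}.

The theorem concerns small amplitudes, and we have not estimated $\ep_0$. It
does not treat $\gamma=\gamma_c(k)$, or the narrow solitons near the stability
exchanges of Ref.~\cite{VJ}. The admissible perturbations shrink as $T^{-3}$, so
the longest times require a profile adapted to its velocity. Whether a
stationary soliton that is simply kicked travels equally far remains open.

\end{document}
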